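\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{example}[theorem]{Example}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\oF}{\overline F}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Optimal Response-Time Tails for the M/G/1 Queue with Weibull and Lognormal Job Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the lightest response-time tail that scheduling can achieve in the M/G/1 queue with heavy-tailed Weibull or lognormal job sizes. Let $\lambda$ be the arrival rate, $\rho<1$ the load, and $S$ a job size with tail $\oF$ and hazard rate $1/a$. For Weibull-type sizes of any shape less than one, we prove that
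\[
\min_{\pi}\ \limsup_{t\to\infty}\frac{\bP(T_\pi>t)}{a(t)^{\rho}\,\oF(t)}=\frac{\exp\{-\lambda\bE[S\log S]\}}{1-\rho},
\]
where $T_\pi$ is the stationary response time under the policy $\pi$. For lognormal sizes with log-variance $\sigma^2$, the optimal tail is $\oF\big((1-\rho+\rho e^{-\sigma^2})t\big)$ times an explicit logarithmic factor. An explicit online policy attains both minima. We also show that for these laws no policy is tail-optimal in the pointwise sense.

\medskip
\noindent{\it MSC 2020 subject classifications:} 60K25, 90B22, 90B36, 60F10.

\smallskip
\noindent{\it Keywords and phrases:} Scheduling, tail optimality, big-jump principle, Weibull distribution, lognormal distribution.
\end{abstract}

\section{Introduction}

A basic question in queueing theory asks which scheduling policy makes long response times least likely; see the survey of Boxma and Zwart \cite{BZ}. For heavy-tailed job sizes, a long response time is usually caused by one very large job, and the policy decides who suffers from it. Consider an M/G/1 queue with arrival rate $\lambda$, load $\rho<1$ and job-size tail $\oF$. Under first-come first-served (FCFS), the jobs behind the large one suffer. If the integrated tail is subexponential, the theorem of Pakes \cite{Pakes} gives
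\begin{equation}\label{fcfs}
\bP(T_{\rm FCFS}>t)\sim\frac{\lambda}{1-\rho}\int_t^\infty\oF(s)\,ds,\qquad t\to\infty.
\end{equation}
If instead all small jobs may pass, only the large job suffers, and one expects
\begin{equation}\label{ps}
\bP(T>t)\sim\oF\big((1-\rho)t\big).
\end{equation}

For regularly varying sizes, \eqref{ps} was proved for processor sharing by Zwart and Boxma \cite{ZB}. It was extended to shortest-remaining-processing-time and related policies by N\'u\~nez-Queija \cite{NQ} and Nuyens et al.\ \cite{NWZ}. In that case \eqref{ps} is within a constant factor of the trivial lower bound $\oF(t)$. Scully et al.\ \cite{SKBDW} found a large class of policies with this optimal order.

For light-tailed sizes, Stolyar and Ramanan \cite{SR} showed that FCFS has the best exponential decay rate. Grosof et al.\ \cite{Nudge} improved its leading constant, and Yu and Scully \cite{YS} identified the minimal constant, which is attained by their Boost policy. Wierman and Zwart \cite{WZ} proved that a policy which does not learn the size law cannot be optimal in both regimes.

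The heavy-tailed Weibull and lognormal laws, two standard models for job sizes, belong to neither regime. Jelenkovi\'c and Mom\v{c}ilovi\'c \cite{JM} proved \eqref{ps} for processor sharing with lognormal sizes and with Weibull sizes of shape less than $1/2$. For these laws, however, both \eqref{fcfs} and \eqref{ps} exceed $\oF(t)$ by an unbounded factor, so the comparison with $\oF$ says nothing about optimality. To the best of our knowledge, not even the order of the optimal tail has been identified.

The purpose of this paper is to find the optimal tail for these laws, including its constant. We use the mechanism behind the uniform large-deviation theorem of Wu and Xu \cite{WX} for L\'evy processes, which builds on Denisov et al.\ \cite{DDS}. One jump is exceptional, the small jumps are controlled by an exponential moment, and the tail is insensitive to the remaining fluctuations, uniformly over the relevant time windows. Applied to the input of the queue, this reduces the choice of a policy to a deterministic sequencing problem around one large job.

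\subsection{Main results}

The arrival times and sizes $(\tau_i,S_i)$ form a Poisson process on $\mathbb R\times(0,\infty)$ with intensity $\lambda\,d\tau\,F(ds)$. Let $S$ have law $F$ and assume that $\rho:=\lambda\bE[S]\in(0,1)$. A \textsl{policy} $\pi$ divides a unit service capacity among the jobs present, in such a way that the completion times $C_i$ are jointly stationary with the arrivals. It knows the sizes and may preempt at no cost. It may also idle, randomize or use future arrivals. The response time of job $i$ is $T_i=C_i-\tau_i$, and $T_\pi$ denotes that of a typical job.

\begin{condition}\label{cond}
For large $x$, the function $g(x):=-\log\oF(x)$ is twice continuously differentiable with $g'>0$, and $a:=1/g'$ satisfies $xa'(x)/a(x)\to1-\beta$ for some $\beta\in[0,1)$. Moreover, one of the following holds.
\begin{enumerate}
\item[{\rm(W)}] {\rm(Weibull type)} $a(x)(\log x)^2/x\to0$ as $x\to\infty$.
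\item[{\rm(L)}] {\rm(Lognormal)} $\log S$ is normal with mean $\mu$ and variance $\sigma^2>0$.
\end{enumerate}
\end{condition}

Case (W) is automatic when $\beta>0$, so it includes every Weibull law of shape $\beta\in(0,1)$. It also includes the tails $\exp\{-(\log x)^p\}$ with $p>3$. In case (L), the first part of the condition holds with $\beta=0$, and $a(x)\sim\sigma^2x/\log x$.

Put $\eta:=1$ in case (W) and $\eta:=e^{-\sigma^2}$ in case (L). Define
\[
\kappa:=\lambda\bE[S\log S],\qquad \gamma:=\frac1{1-\rho+\rho\eta},\qquad \omega:=(1-\rho)\gamma,
\]
so that $1-\omega=\rho\eta\gamma$. The optimal tail will be
\begin{equation}\label{h}
h(t):=\begin{cases}
\dfrac{e^{-\kappa}}{1-\rho}\;a(t)^{\rho}\;\oF(t),&\text{in case (W)},\\[3mm]
\dfrac1\omega\Big(\dfrac{\gamma\sigma^2e^{-\sigma^2/2}}{\log t}\Big)^{1-\omega}\,\oF(t/\gamma),&\text{in case (L)}.
\end{cases}
\end{equation}

To describe the optimal policy, fix a large constant $x_0$. For $x\geq x_0$ set $A(x):=\eta\gamma\,a(x)$ and
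\begin{equation}\label{y}
y(x):=\begin{cases}
a(x)\log a(x),&\text{in case (W)},\\
\gamma(1-\eta)x-A(x)\big(\gamma u(x)-\kappa/\rho\big),&\text{in case (L)},
\end{cases}
\end{equation}
where $u(x):=\sigma^2/2+\log\big((\log x)/(\gamma\sigma^2)\big)$. For $x<x_0$ set $A(x)=y(x)=0$.

At any moment, the \textsl{leader} is the largest job that has arrived so far in the current busy period, whether or not it has left. Ties go to the earliest arrival. If the leader has size $x$ and arrival time $\tau$, the policy $\pi^*$ works as follows.
\begin{itemize}
\item Jobs that arrived before the leader are served first, in order of arrival.
\item The leader has the \textsl{key} $y(x)$. A later job $i$ has the key $\tau_i-\tau+A(x)\log(S_i\vee x^{-1})$.
\item When no earlier job remains, the job with the smallest key is served, preemptively. Ties go to the earliest arrival.
\end{itemize}
This policy never idles while work is present and does not use future arrivals.

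\begin{theorem}\label{main}
Under Condition~\ref{cond}, every policy $\pi$ satisfies
\begin{equation}\label{lower}
\limsup_{t\to\infty}\frac{\bP(T_\pi>t)}{h(t)}\geq1,
\end{equation}
and equality holds for $\pi=\pi^*$.
\end{theorem}

The heuristic reason is the following. Suppose that the jobs arriving in the first $y$ time units pass a job of size $x$. That job then leaves at about time $x+\rho y$, and the first jobs behind it wait about $x-(1-\rho)y$. The first delay affects one job, while the second affects about $a(x)$ jobs. The choice \eqref{y} balances these two contributions. Only a window of length $O(a(x)\log x)$ matters, and the input fluctuates by $o(a(x))$ over it. For this reason the square-root insensitivity behind \eqref{ps} is not needed.

\begin{example}
If $\oF(x)=e^{-x^\beta}$ with $\beta\in(0,1)$, then
\[
h(t)=\frac{e^{-\kappa}}{(1-\rho)\beta^{\rho}}\;t^{\rho(1-\beta)}e^{-t^\beta}.
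\]
The tail \eqref{fcfs} is larger by a factor of order $t^{(1-\rho)(1-\beta)}$, and \eqref{ps} is larger by a stretched-exponential factor. In case {\rm(L)} we have $h(t)=t^{\sigma^{-2}\log\gamma+o(1)}\oF(t)$. The corresponding exponents in \eqref{fcfs} and \eqref{ps} are $1$ and $\sigma^{-2}\log\frac1{1-\rho}$. Both are strictly larger, because $\gamma<\min\{e^{\sigma^2},1/(1-\rho)\}$.
\end{example}

The closest earlier result is the light-tailed theorem of Yu and Scully \cite{YS}, and we borrow two ideas from it. Our ordering of the small jobs is the limit of their Boost rule as the decay rate $1/A$ tends to zero. Our lower bound, like theirs, passes through an expected cost that grows as the reciprocal of the tail. The new features are that the scale $A$ is set by the leader, that the leader needs its own key, and that the resulting tail has a different order from that of FCFS.

Following \cite{BZ,WZ}, one may call $\pi$ \textsl{tail-optimal in the pointwise sense} if $\bP(T_\pi>t)=O\big(\bP(T_{\pi'}>t)\big)$ for every policy $\pi'$. Such policies exist for regularly varying sizes. The next result shows that none exists here, so a criterion such as \eqref{lower} is needed.

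\begin{corollary}\label{cor}
Under Condition~\ref{cond}, for every policy $\pi$ there is a policy $\pi'$, which does not use future arrivals, such that
\[
\limsup_{t\to\infty}\frac{\bP(T_\pi>t)}{\bP(T_{\pi'}>t)}=\infty .
\]
\end{corollary}

\noindent{\bf Organization of this paper.} Section~\ref{aux} contains the estimates for $\oF$ and $h$. Section~\ref{proofs} states two lemmas, derives Theorem~\ref{main} and Corollary~\ref{cor} from them, and proves the lemmas in its two subsections.

\medskip
\noindent{\bf Notation.} We write $x^+:=x\vee0$, and $f_1\asymp f_2$ if $f_1/f_2$ is eventually bounded away from $0$ and $\infty$. The constant $C$ may change from line to line. We set
\begin{equation}\label{DR}
D(x):=x+\rho y(x)-\kappa A(x),\qquad R(x):=D(x)-y(x),\qquad \varphi(x):=a(x)\oF(x),
\end{equation}
and often omit the argument $x$ of $A$, $y$, $D$ and $R$.

\section{Some auxiliary results}\label{aux}

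Condition~\ref{cond} is in force from now on. For facts about regular variation we refer to \cite{BGT}.

\begin{proposition}\label{P1}
The following hold as $x\to\infty$.
\begin{enumerate}
\item[(1)] The function $a$ is eventually increasing, $a'(x)\to0$, $a(x)\log x=O(x)$ and $\log a(x)\asymp\log x$.
\item[(2)] We have $\log g(x)/\log x\to\beta$ and $xg'(x)/g(x)\to\beta$. For some $c_0>0$ and large $x$, we have $g(2x)-g(x)\geq c_0\log x$ and $g(x)\geq c_0(\log x)^2$.
\item[(3)] All moments of $S$ are finite, $-\varphi'(x)\sim\oF(x)$ and $\bE[S;S>x]\sim x\oF(x)$.
\item[(4)] If $v=v(x)$ satisfies $v^2a(x)/x\to0$, then $\oF\big(x+va(x)\big)\sim e^{-v}\oF(x)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The function $a$ is regularly varying with index $1-\beta>0$, and $a'(x)\sim(1-\beta)a(x)/x$. Together with (W) or (L), this gives (1). The limits in (2) follow from Karamata's theorem. The inequalities follow by integrating $g'(x)\geq C^{-1}(\log x)/x$, and they imply that all moments are finite. Since $-\varphi'=(1-a')\oF$, we have $\int_x^\infty\oF(s)\,ds\sim\varphi(x)=o(x\oF(x))$, which completes (3). Finally, $a(x+w)/a(x)=1+O(|w|/x)$ for $|w|\leq x/2$. Hence $g(x+va(x))-g(x)=v+O(v^2a(x)/x)$, which is (4).
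\end{proof}

The next proposition expresses the balance that determines $h$ and $y$.

\begin{proposition}\label{P2}
We have $-h'(t)/h(t)\sim1/a(t)$, and $h(t)\geq\oF(t)$ for large $t$. As $x\to\infty$, we have $y\asymp A\log x$, $y/x\to\gamma(1-\eta)$, $a(R)\sim A$, $a(D)\sim A/\eta$ and
\begin{equation}\label{balance}
h(D)\sim\frac{\oF(x)}{\omega},\qquad h(R)\sim\frac{\varphi(x)}{1-\rho}.
\end{equation}
\end{proposition}

\begin{proof}
In both cases $D\sim\gamma x$ and $R\sim\eta\gamma x$. All claims other than \eqref{balance} follow directly from \eqref{h}, \eqref{y} and the regular variation of $a$, whose index is $1$ in case (L).

In case (W), write $a=a(x)$. Then $\omega=1-\rho$ and
\[
D=x+a(\rho\log a-\kappa),\qquad R=x-a\big((1-\rho)\log a+\kappa\big).
\]
Proposition~\ref{P1}(4) gives $\oF(D)\sim a^{-\rho}e^{\kappa}\oF(x)$ and $\oF(R)\sim a^{1-\rho}e^{\kappa}\oF(x)$, and \eqref{balance} follows.

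In case (L) we have $\kappa/\rho=\mu+\sigma^2$. With $u=u(x)$, substituting \eqref{y} into \eqref{DR} gives
\[
D=\gamma\big(x-(1-\omega)u\,a(x)\big),\qquad R=\gamma\eta\,x',\qquad x':=x+(\omega u-\mu-\sigma^2)a(x).
\]
At both $D$ and $R$, the factor in front of $\oF$ in \eqref{h} is asymptotic to $\omega^{-1}e^{-(1-\omega)u}$. Since $u=O(\log\log x)$, Proposition~\ref{P1}(4) yields the first relation in \eqref{balance}. The Gaussian tail asymptotics give $\oF(\eta x')\sim x'e^{-\mu-\sigma^2/2}\oF(x')$. Therefore
\[
h(R)\sim\omega^{-1}e^{-(1-\omega)u}\cdot xe^{-\mu-\sigma^2/2}\cdot e^{-\omega u+\mu+\sigma^2}\oF(x)=\frac{\gamma\sigma^2x}{\omega\log x}\,\oF(x)\sim\frac{\varphi(x)}{1-\rho}.\qedhere
\]
\end{proof}

\begin{proposition}\label{P3}
Fix $\eps\in(0,1)$ and an integer $k\geq2$.
\begin{enumerate}
\item[(1)] As $x\to\infty$, $h(D+vA)/h(D)\to e^{-\eta v}$ and $h(R+vA)/h(R)\to e^{-v}$, locally uniformly in $v$.
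\item[(2)] For all large $x$ and $t$ and every $v\in\mathbb R$, if $t<R+vA$ then $h(t)\geq h(R)\,e^{-v-\eps|v|}$.
\item[(3)] For all large $x$ and every $v>-k$, we have $h(R)/h(R+vA)\geq(1-\eps)(1+v/k)^k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Claim (1) follows by integrating $-h'/h\sim1/a$ and using $a'\to0$. Since $a$ is eventually increasing and $a(R)\sim A$, we have $-h'/h\leq(1+\eps)/A$ on $[R,\infty)$, and $-h'/h\geq(1-\eps)/A$ on $[t,R]$ when $t<R$. These bounds prove (2) for $v\geq0$ and $v<0$, respectively.

For $v\leq1$, claim (3) follows from (1) and $e^v\geq(1+v/k)^k$. For $v\geq1$ we have $a(R+vA)\leq A\big(1+o(1)v\big)$, uniformly in $v$. Thus, for large $x$, the logarithmic derivative in $v$ of the left-hand side of (3) is at least $1/(1+v/k)$. This is the logarithmic derivative of the right-hand side.
\end{proof}

For a constant $K\geq2$, define $x_\pm=x_\pm(t)$ and $\theta=\theta(t)$ by
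\begin{equation}\label{xpm}
\oF(x_\pm)=t^{\mp K}\,\oF(t),\qquad \theta:=\frac{g(x_-)-2\log t}{x_-}.
\end{equation}
Proposition~\ref{P1}(2) shows that $x_\pm\asymp t$. We need the following truncated exponential moment, of a kind that is standard in big-jump estimates; cf.\ \cite{DDS,WX}.

\begin{proposition}\label{P4}
There is a constant $q>1$, independent of $K$, such that $\theta\,a(x_-)\geq q$ for large $t$. Moreover, $\theta\to0$ and
\[
\rho_t:=\lambda\int_0^{x_-}e^{\theta s}\,\oF(s)\,ds\to\rho\qquad\text{as }t\to\infty.
\]
\end{proposition}

\begin{proof}
By Proposition~\ref{P1}(2), $\theta\sim g(x_-)/x_-=t^{\beta-1+o(1)}$ and $\theta a(x_-)\to1/\beta\in(1,\infty]$. The contribution of $[0,1/\theta]$ to $\rho_t$ tends to $\rho$ by dominated convergence. On $[1/\theta,x_-]$, the function $\theta s-g(s)$ is convex. For large $t$ it is at most $-2\log t$ at both endpoints, because $g(1/\theta)\geq c_0(\log\theta)^2$. This interval therefore contributes at most $\lambda x_-t^{-2}$, which tends to $0$.
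\end{proof}

\section{Proofs}\label{proofs}

The theorem rests on two lemmas. The first bounds from below the cost that one large job forces on any schedule. The second shows that under $\pi^*$ and its variants, only one large job matters.

We use two standard facts about Palm measures; see \cite{LP}. Given a job of size $x$ at time $0$, the other jobs form the original Poisson process. We write $\bP_x$ and $\bE_x$ for this conditional law. Further, suppose that a shift-covariant rule assigns each job to at most one job, and that $f_i\geq0$ are stationary marks with typical value $f$. The mass transport principle then gives
\begin{equation}\label{mt}
\bE[f]\geq\int\bE_x\Big[\sum_{i\text{ assigned to the job at }0}f_i\Big]F(dx),
\end{equation}
with equality if every job is assigned.

Choose $t_0$ so that $h$ is decreasing on $[t_0,\infty)$. Put $c(t):=1/h(t)$ for $t\geq t_0$ and $c(t):=0$ for $t<t_0$.

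\begin{lemma}\label{L1}
For every $\eps>0$ there are events $G_x$, determined by the arrivals in $(0,\gamma x]$, with $\bP_x(G_x)\to1$ as $x\to\infty$ and the following property. If $x$ is large and a job of size $x$ arrives at time $0$, then on $G_x$ every schedule satisfies
\[
\sum_{i:\,0\leq\tau_i\leq\gamma x}c(T_i)\geq\frac{1-\eps}{\oF(x)} .
\]
\end{lemma}

Let $b$ be a measurable function with $|b(x)|\leq y(x)/(2A(x))$ for $x\geq x_0$. Let $\pi_b$ be the policy obtained from $\pi^*$ by changing the key of the leader to $y(x)+b(x)A(x)$. In particular $\pi_0=\pi^*$. Write $\ell_\eps(s):=\log(s\vee\eps)$.

\begin{lemma}\label{L2}
Let $K$ be large enough and let $\eps\in(0,1-\rho)$. As $t\to\infty$, uniformly in $b$,
\[
\bP(T_{\pi_b}>t)\leq o\big(h(t)\big)+\int_{x_-}^{x_+}\big(I_1(x,b(x))+I_2(x,b(x))\big)\,F(dx),
\]
where
\begin{align*}
I_1(x,b)&:=\one\big\{t<D+(\rho b+\eps)A\big\},\\
I_2(x,b)&:=\lambda A\int_0^\infty\bP\Big(t<R+A\big[\ell_\eps(S)+\eps-(1-\rho)b-(1-\rho-\eps)\zeta\big]\Big)\,d\zeta .
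\end{align*}
\end{lemma}

\noindent{\bf\em Proof of Theorem~\ref{main}.} We prove the lower bound in Step~1 and the upper bound in Step~2.

\smallskip
{\bf Step 1.} Call a job of size $x$ and arrival time $\tau$ \textsl{isolated} if no other job of size $x'\geq x$ arrives in $[\tau-\gamma x',\tau+\gamma x]$. Under $\bP_x$, the job at time $0$ fails to be isolated with probability at most $2\lambda\gamma\bE[S;S\geq x]$, which tends to $0$. The intervals $[\tau,\tau+\gamma x]$ of distinct isolated jobs are disjoint. Assign to each isolated job all the jobs that arrive in its interval.

For large $L$ let $c_L:=\min\{c,c(L)\}$, and define $x_L$ by $\oF(x_L)=h(L)$. If $x\leq x_L$, then $1/\oF(x)\leq c(L)$, so Lemma~\ref{L1} remains true with $c_L$ in place of $c$. By \eqref{mt}, for some $x_1$ depending only on $\eps$,
\begin{equation}\label{avg}
\bE[c_L(T_\pi)]\geq(1-\eps)^2\int_{x_1}^{x_L}\frac{F(dx)}{\oF(x)}=(1-\eps)^2\log c(L)-O(1).
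\end{equation}
Now suppose that $\bP(T_\pi>t)\leq p\,h(t)$ for all large $t$. Then
\[
\bE[c_L(T_\pi)]\leq O(1)+p\int_{t_0}^Lh\,d(1/h)=p\log c(L)+O(1).
\]
Comparing with \eqref{avg}, and letting $L\to\infty$ and then $\eps\to0$, we get $p\geq1$. This proves \eqref{lower}.

\smallskip
{\bf Step 2.} We estimate the two integrals in Lemma~\ref{L2} for a fixed real number $b$. All error terms are uniform in $x\in(x_-,x_+]$.

If $I_1(x,b)=1$, then Proposition~\ref{P3}(1) and \eqref{balance} give $\oF(x)\leq(1+o(1))\,\omega e^{\eta(\rho b+\eps)}h(t)$. Hence
\begin{equation}\label{I1}
\int_{x_-}^{x_+}I_1(x,b)\,F(dx)\leq(1+o(1))\,\omega\,e^{\eta(\rho b+\eps)}\,h(t).
\end{equation}

For $I_2$, let $v$ be the expression in square brackets in its definition. Then
\[
v+\eps|v|\leq\ell_\eps(S)+\eps|\ell_\eps(S)|-(1-\rho)b+\eps(2+|b|)-(1-\eps)(1-\rho-\eps)\zeta .
\]
By Proposition~\ref{P3}(2) and \eqref{balance}, for large $t$ the inequality $t<R+vA$ therefore implies
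\[
(1-\eps)(1-\rho-\eps)\zeta\leq\log\frac{\Xi}{\varphi(x)},
\]
where
\[
\Xi:=(1-\rho)\,h(t)\exp\big\{\ell_\eps(S)+\eps|\ell_\eps(S)|-(1-\rho)b+\eps(3+|b|)\big\}.
\]
Proposition~\ref{P1}(3) gives $A(x)F(dx)=\eta\gamma\oF(x)\,dx=-(1+o(1))\,\eta\gamma\,d\varphi(x)$. Also, $\int_0^\infty\log^+(\Xi/w)\,dw=\Xi$, and the integrand vanishes for $w\geq\Xi$. Consequently, for any $z\in(x_-,x_+]$,
\begin{equation}\label{I2}
\int_{x_-}^{z}I_2(x,b)\,F(dx)\leq\frac{(1+o(1))\,\lambda\eta\gamma}{(1-\eps)(1-\rho-\eps)}\;\bE\big[\Xi;\,\Xi>\varphi(z)\big].
\end{equation}

Take $b=0$ and $z=x_+$. As $\eps\to0$, dominated convergence gives $\bE[\Xi]/h(t)\to(1-\rho)\bE[S]$. Lemma~\ref{L2}, \eqref{I1} and \eqref{I2} now yield
\[
\limsup_{t\to\infty}\frac{\bP(T_{\pi^*}>t)}{h(t)}\leq\omega+\rho\eta\gamma=1 .
\]
Together with Step~1, this proves the theorem.\qed

\medskip
\noindent{\bf\em Proof of Corollary~\ref{cor}.} Fix $B\geq1$ and put $\eps=(1-\rho)/(3+B)$. For large $t$, define $z$ by $\oF(z)=h(t)/B$. On $(x_-,x_+]$, let $b(x)=-B$ for $x\leq z$ and $b(x)=B$ for $x>z$. The integral in Lemma~\ref{L2} splits into four parts.
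\begin{itemize}
\item On $\{x\leq z\}$, the term $I_1$ contributes at most $Ce^{-\eta\rho B}h(t)$, by \eqref{I1}.
\item On $\{x\leq z\}$, the term $I_2$ contributes $o(h(t))$, by \eqref{I2} and $\varphi(z)/h(t)=a(z)/B\to\infty$.
\item On $\{x>z\}$, the term $I_1$ contributes at most $\oF(z)=h(t)/B$.
\item On $\{x>z\}$, the term $I_2$ contributes at most $Ce^{-(1-\rho)B}h(t)$, by \eqref{I2}.
\end{itemize}
Here $C$ does not depend on $B$. Thus $\bP(T_{\pi_b}>t)\leq Ch(t)/B$ once $t$ exceeds a threshold depending on $B$, whatever admissible values $b$ takes outside $(x_-,x_+]$.

Given $\pi$, use \eqref{lower} to choose $t_k\to\infty$ with $\bP(T_\pi>t_k)\geq h(t_k)/2$. After passing to a subsequence, we may assume that $t_k$ exceeds the threshold for $B=k$, that the intervals $(x_-(t_k),x_+(t_k)]$ are disjoint, and that $y/(2A)\geq k$ on the $k$th interval. Define $b$ as above with $B=k$ on the $k$th interval, and let $b=0$ elsewhere. Then $\pi'=\pi_b$ satisfies $\bP(T_\pi>t_k)/\bP(T_{\pi'}>t_k)\geq k/(2C)$.\qed

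\subsection{Proof of Lemma~\ref{L1}}

Fix $\delta\in(0,1)$ and put $m(r):=e^{-(1-\rho)r/\rho}$. Choose $M$ so large that
\[
\omega e^{\eta M}\geq2\qquad\text{and}\qquad e^{-\eta M}+m(M)\leq\delta .
\]
For an integer $k\geq2$, let $\chi_k(v):=\big((1+v/k)^+\big)^k$. Below, $\chi$ stands for either $\chi_k$ or its derivative $\chi_k'$. Both functions are non-decreasing and vanish on $(-\infty,-k]$. Sums over $i$ run over the jobs with $0<\tau_i\leq\gamma x$. Set
\[
v_i:=\frac{y-\tau_i}{A},\qquad Z_\chi(r):=\frac1A\Big(\sum_i\min\Big\{\frac{\chi(r+v_i)}{m(r)},\,S_i\Big\}-\rho y\Big).
\]

\begin{proposition}\label{P5}
If $k$ is large enough, the probability of the event
\[
G_x:=\big\{Z_\chi(r)\geq r-\kappa+(1-\delta)\rho\ \text{ for all }|r|\leq M\text{ and both choices of }\chi\big\}
\]
tends to one as $x\to\infty$.
\end{proposition}

\begin{proof}
Fix $r\in[-M,M]$. Only jobs with $\tau_i\leq y+(M+k)A$ contribute to $Z_\chi(r)$, and this bound is less than $\gamma x$ for large $x$. Hence
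\[
{\rm Var}\,Z_\chi(r)\leq\lambda\bE[S^2]\,\frac{y+(M+k)A}{A^2}\to0 .
\]
The substitution $v=r+(y-\tau)/A$ gives
\[
\bE[Z_\chi(r)]=\rho r+\lambda\int_{-\infty}^{r+y/A}\bE\Big[\min\Big\{\frac{\chi(v)}{m(r)},S\Big\}-S\,\one_{\{v>0\}}\Big]dv .
\]
We have $\chi(v)\leq e^{v/2}$ for $v\leq0$ and $\chi(v)\geq v/2$ for $v>0$. Since $\bE[S^2]<\infty$, the integrand is dominated by an integrable function that does not depend on $k$. Let $x\to\infty$, so that $y/A\to\infty$, and then let $k\to\infty$, so that $\chi(v)\to e^v$. The mean converges to
\[
\rho r+\lambda\bE\big[S\big(1-\log(m(r)S)\big)\big]=r-\kappa+\rho .
\]
Now take a finite grid in $[-M,M]$ containing $-M$, with mesh at most $\delta\rho/2$. For large $k$, Chebyshev's inequality shows that $Z_\chi(r)\geq r-\kappa+\rho-\delta\rho/2$ at all grid points, with probability tending to one. Since $Z_\chi$ is non-decreasing in $r$, this implies $G_x$.
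\end{proof}

Fix such a $k$, let $x$ be large, and consider any schedule on $G_x$. Write the completion time of the job of size $x$ as $D+r_0A$, and that of job $i$ as $D+r_iA$. Then $T_i=R+A(r_i+v_i)$.

If $r_0>M$, then Proposition~\ref{P3}(1) and \eqref{balance} give $c(D+r_0A)\geq1/\oF(x)$, and we are done. Otherwise put $d:=r_0\vee(-M)$. The same two results give
\begin{equation}\label{big}
\oF(x)\,c(D+r_0A)\geq(1-\delta)\,\omega\big(e^{\eta d}-e^{-\eta M}\big).
\end{equation}

Let $r\in[d,M]$. The job of size $x$ is complete by time $D+rA$, and all jobs under consideration arrive at or after time $0$. Since the server has unit speed,
\[
\sum_iS_i\,\one_{\{r_i\leq r\}}\leq D+rA-x=\rho y+(r-\kappa)A .
\]
It follows that, on $G_x$,
\begin{align}
\sum_i\chi(r+v_i)\,\one_{\{r_i>r\}}&\geq m(r)\Big(\sum_i\min\Big\{\frac{\chi(r+v_i)}{m(r)},S_i\Big\}-\sum_iS_i\,\one_{\{r_i\leq r\}}\Big)\notag\\
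&\geq m(r)A\,\big(Z_\chi(r)+\kappa-r\big)\ \geq\ (1-\delta)\rho A\,m(r).\label{knap}
\end{align}
By Proposition~\ref{P3}(3), $c(T_i)\geq(1-\delta)\,c(R)\,\chi_k(r_i+v_i)$. Moreover,
\[
\chi_k(r_i+v_i)\geq\chi_k(d+v_i)\,\one_{\{r_i>d\}}+\int_d^M\chi_k'(r+v_i)\,\one_{\{r_i>r\}}\,dr .
\]
Summing over $i$ and applying \eqref{knap} to both terms, we obtain
\[
\sum_ic(T_i)\geq(1-\delta)^2\rho A\,c(R)\Big(m(d)+\int_d^Mm(r)\,dr\Big)\geq(1-\delta)^2\,\frac{\rho A\,c(R)}{1-\rho}\,\big(m(d)-m(M)\big).
\]
By \eqref{balance}, $\rho A\,c(R)/(1-\rho)\sim(1-\omega)/\oF(x)$. Adding \eqref{big}, we find that the total cost in Lemma~\ref{L1} is at least
\[
\frac{(1-\delta)^3}{\oF(x)}\Big(\omega e^{\eta d}+(1-\omega)e^{-(1-\rho)d/\rho}-\delta\Big).
\]
Since $\omega\eta=(1-\omega)(1-\rho)/\rho$, convexity of the exponential gives $\omega e^{\eta d}+(1-\omega)e^{-(1-\rho)d/\rho}\geq1$ for every $d$. The lemma follows by choosing $\delta$ with $(1-\delta)^4\geq1-\eps$.\qed

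\subsection{Proof of Lemma~\ref{L2}}

The policy $\pi_b$ is work-conserving, so its workload and busy periods are those of FCFS. Call a job \textsl{late} if its response time exceeds $t$. Let $S^*$ be the largest size in the busy period of a typical job. We treat separately the cases $S^*\leq x_-$, $S^*>x_+$ and $x_-<S^*\leq x_+$.

Let $V$ be the workload just before time $0$, and let $U$ be the age of the busy period then in progress (zero if there is none). Under $\bP_x$, let $N_x$ be the number of jobs in the busy period of the job at time $0$. Since $S$ has all moments, the classical theory of the M/G/1 queue \cite{Asm} shows that $U$ and $V$ have all moments, and that
\begin{equation}\label{N}
\bE_x[N_x^2]\leq C(1+x)^2 .
\end{equation}

\begin{proposition}\label{P6}
If $K$ is large enough, then $\bP\big(T_{\pi_b}>t,\ S^*\notin(x_-,x_+]\big)=O\big(\oF(t)/t\big)$, uniformly in $b$.
\end{proposition}

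\begin{proof}
Assign each job to the final leader of its busy period. By \eqref{mt}, \eqref{N} and Proposition~\ref{P1}(3),
\[
\bP(S^*>x_+)\leq C\,\bE[S;S>x_+]=O\big(t^{1-K}\oF(t)\big).
\]

Now place the typical job at time $0$ and suppose that $S^*\leq x_-$. A later job can be served ahead of it only if neither of them arrived before the current leader and the later job has the smaller key. Let $x\leq x_-$ be the size of that leader. If $x<x_0$, this cannot happen. Otherwise, the logarithms in the keys lie in $[-\log x,\log x]$, and the key of the leader lies in $[0,3y(x)/2]$. The later job must therefore arrive before time
\[
\Delta:=C_1\,a(x_-)\log t,
\]
where $C_1$ depends on neither $K$ nor $b$.

Hence the response time is at most the sum of three independent variables. These are $S\wedge x_-$, the stationary workload of the queue fed only by the jobs of size at most $x_-$, and the work brought by such jobs during $(0,\Delta]$. Their exponential moments of order $\theta$ are at most $1+\theta\rho_t/\lambda$, $1/(1-\rho_t)$ and $e^{\theta\rho_t\Delta}$, respectively. The second bound comes from the Pollaczek--Khinchine formula. By Proposition~\ref{P4} and Markov's inequality,
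\[
\bP(T_{\pi_b}>t,\ S^*\leq x_-)\leq Ce^{-\theta(t-\Delta)} .
\]
Since $a$ is increasing, $K\log t=g(t)-g(x_-)\leq(t-x_-)/a(x_-)$. For $K>C_1$, Proposition~\ref{P4} then gives
\[
\theta(t-\Delta)=\theta x_-+\theta(t-x_--\Delta)\geq g(t)-(K+2)\log t+q(K-C_1)\log t .
\]
As $q>1$, the right-hand side is at least $g(t)+\log t$ when $K$ is large.
\end{proof}

Fix such a $K$. Since $h\geq\oF$, the bound in Proposition~\ref{P6} is $o(h(t))$. Under $\bP_x$, let $E_x$ be the event that the job at time $0$ is the final leader of its busy period, and let $L_x$ be the number of late jobs in that busy period. By \eqref{mt},
\begin{equation}\label{mid}
\bP\big(T_{\pi_b}>t,\ x_-<S^*\leq x_+\big)=\int_{x_-}^{x_+}\bE_x[L_x;E_x]\,F(dx).
\end{equation}

From now on $x\in(x_-,x_+]$, so that $x\asymp t$ and $\log A\asymp\log t$. For a job $i$ with $\tau_i>0$, write $z_i:=\tau_i+A\log(S_i\vee x^{-1})$. For $z\geq0$ define
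\[
X(z):=\sum_{0<\tau_i\leq z}S_i,\qquad W(z):=\sum_{\tau_i>0,\ z_i\leq z}S_i,\qquad w(z):=\bE[W(z)].
\]
Let $H_x$ be the event that $U+V\leq A^{1/2}$ and
\begin{equation}\label{good}
|X(z)-\rho z|+|W(z)-w(z)|\leq(A+z)^{2/3}\qquad\text{for all }z\geq0 .
\end{equation}

\begin{proposition}\label{P7}
For every $p>0$ we have $\bP_x(H_x^c)=O(t^{-p})$, uniformly in $x\in(x_-,x_+]$.
\end{proposition}

\begin{proof}
The variables $U$ and $V$ have all moments, so only \eqref{good} needs attention. Both $X(z)$ and $W(z)$ are compound Poisson, with $j$th cumulant at most $C_j(A+z)$. Their central moments of order $2j$ are thus $O((A+z)^j)$. By Markov's inequality, the probability that the left-hand side of \eqref{good} exceeds $\frac12(A+z)^{2/3}$ at some integer $z\geq0$ is at most
\[
C\sum_{z=0}^\infty(A+z)^{-j/3}=O(A^{1-j/3})\qquad\text{for }j>3 .
\]
The processes $X$ and $W$ are non-decreasing, and their means are $\rho$-Lipschitz. So the bound at the integers implies \eqref{good} for large $t$. Since $j$ is arbitrary and $\log A\asymp\log t$, the claim follows.
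\end{proof}

We have $\oF(x_-)=t^K\oF(t)$. By the Cauchy--Schwarz inequality, \eqref{N} and Proposition~\ref{P7}, the event $H_x^c$ therefore contributes $o(\oF(t))$ to \eqref{mid}. It remains to prove that, for large $t$,
\begin{equation}\label{goal}
\bE_x[L_x;E_x\cap H_x]\leq I_1(x,b(x))+I_2(x,b(x)).
\end{equation}

Work on $E_x\cap H_x$. Write $b=b(x)$, and let $y_b:=y+bA\in[y/2,3y/2]$ be the key of the leader. From time $0$ to the end of the busy period, the priority order does not change. By \eqref{good}, the busy period ends before time $C_2t$ for some constant $C_2$. For large $t$, \eqref{good} also gives
\begin{equation}\label{short}
V+X(s+t)-X(s-)\leq\rho t+O(t^{2/3})<t\qquad\text{for all }s\in[0,C_2t],
\end{equation}
where $X(0-):=0$.

Jobs that arrived before time $0$ have response times at most $U+V<t$, so they are not late. Let $i$ be a late job with $\tau_i\geq0$ and key $z$; it may be the leader. Let $J$ consist of $i$ and all jobs with priority over $i$. Let $s\in[0,\tau_i]$ be the smallest time such that some job of $J$ is present throughout $[s,C_i)$. During this interval, which is longer than $t$, the server works only on $J$.

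Suppose that $s>0$, or that the leader is not in $J$. Then the leader receives no service in $[s,C_i)$. The work of $J$ available during $[s,s+t]$ is therefore at most the left-hand side of \eqref{short}, a contradiction. Hence $s=0$ and the leader belongs to $J$. This gives
\begin{equation}\label{Ci}
z\geq y_b\qquad\text{and}\qquad C_i\leq V+x+W(z).
\end{equation}

Since $y/A\to\infty$, we have, uniformly in $z\geq y/2$,
\[
w(z)\leq\lambda\bE\big[S(z-A\log S)^+\big]=\rho z-\kappa A+\lambda A\,\bE\big[S(\log S-z/A)^+\big]=\rho z-\kappa A+o(A).
\]
Also, $(A+z)^{2/3}\leq(A+y_b)^{2/3}+A^{-1/3}(z-y_b)$ for $z\geq y_b$, and $(A+y_b)^{2/3}=o(A)$. This is the insensitivity step: the fluctuations of the input are negligible on the scale $A$ over which the tail varies. Put $\zeta:=(z-y_b)/A\geq0$. Then \eqref{DR}, \eqref{good} and \eqref{Ci} yield, for large $t$,
\[
C_i\leq x+\rho z-\kappa A+\eps A+\eps A\zeta=D+A\big[\rho b+\eps+(\rho+\eps)\zeta\big].
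\]

If $i$ is the leader, then $\zeta=0$ and $\tau_i=0$, so $I_1(x,b)=1$. Otherwise $\tau_i=y+A\big[b+\zeta-\log(S_i\vee x^{-1})\big]$, and $x^{-1}\leq\eps$ for large $t$. Therefore
\[
t<C_i-\tau_i\leq R+A\big[\ell_\eps(S_i)+\eps-(1-\rho)b-(1-\rho-\eps)\zeta\big].
\]
Thus every late job other than the leader gives a point $(\zeta,S_i)$ in a deterministic subset of $[0,\infty)\times(0,\infty)$. The points $\big((z_i-y_b)/A,S_i\big)$ with $\tau_i>0$ form a Poisson process with intensity at most $\lambda A\,d\zeta\,F(ds)$. The expected number of them in that subset is at most $I_2(x,b)$. This proves \eqref{goal}. None of the error terms depends on $b$, so the lemma follows from Proposition~\ref{P6} and \eqref{mid}.\qed

\end{document}
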